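\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\title{Weak$^*$ derived sets of limit order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ostrovskii characterized the Banach spaces $X$ whose dual has a linear subspace $A$ with weak$^*$ derived set $A^{(1)}$ proper and norm dense. Silber showed that the same condition governs $A^{(\alpha)}$ for countable successor ordinals $\alpha$, and left the limit case open. We settle that case. For a countable limit ordinal $\alpha$, such a subspace exists if and only if $X$ contains a decreasing sequence of non-quasi-reflexive subspaces $Y_k$ with $\|f|_{Y_k}\|\to0$ for every $f\in X^*$. This condition is strictly stronger than Ostrovskii's: it fails in $\ell_1\oplus\ell_2$ and in $L_1$. We also show that in the dual of every nonreflexive space every countable ordinal is the order of a convex set, which solves the problem of convex sets of limit order. Finally, we extend Ostrovskii's characterization to convex and to absolutely convex sets, for all nonzero countable ordinals.
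\end{abstract}

\section{Introduction}

Let $X$ be a real or complex Banach space. The \emph{weak$^*$ derived set} of $A\subset X^*$ is
\[
A^{(1)}=\bigcup_{n=1}^\infty\overline{A\cap nB_{X^*}}^{\,w^*},
\]
the set of weak$^*$ limits of bounded nets in $A$. Put $A^{(0)}=A$, $A^{(\beta+1)}=(A^{(\beta)})^{(1)}$, and $A^{(\alpha)}=\bigcup_{\beta<\alpha}A^{(\beta)}$ for limit ordinals $\alpha$. The \emph{order} of $A$ is the least $\alpha$ with $A^{(\alpha)}=A^{(\alpha+1)}$. For convex $A$ this is, by the Krein--\v Smulian theorem, the least $\alpha$ with $A^{(\alpha)}=\overline A^{\,w^*}$. The space $X$ is \emph{quasi-reflexive} if $\dim X^{**}/X<\infty$. Subspaces of $X$ are always closed; subspaces of $X^*$ need not be.

\subsection*{Previous results}

The subject goes back to Mazurkiewicz and Banach \cite{Ba}. Answering a question of Garc\'ia, Kalenda and Maestre \cite{GKM}, Ostrovskii \cite[Theorem 1]{O2} proved that $X^*$ has a subspace $A$ with $A^{(1)}$ proper and norm dense if and only if
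\begin{equation}\tag{O}\label{O}
\begin{gathered}
\text{$X$ is not quasi-reflexive and contains}\\
\text{an infinite-dimensional subspace with separable dual.}
\end{gathered}
\end{equation}
The strongest extension known to us is due to Silber \cite[Theorem 2.1]{S2}: under \eqref{O}, for every countable \emph{successor} ordinal $\alpha$ there is a subspace $A$ with $A^{(\alpha)}$ proper and norm dense. The case of limit ordinals is left there as an open problem.

A second line of work concerns orders. If $X$ is separable and not quasi-reflexive, then every countable successor ordinal is the order of a subspace of $X^*$ \cite{O1}. By Baire's theorem, a countable limit ordinal is never the order of a subspace. Ostrovskii \cite[Theorem 2]{O2} found a convex set of order greater than $1$ in the dual of every nonreflexive space. He also proved \cite[Theorem 3]{O2}:
\begin{equation}\label{qr}
\text{if $X$ is quasi-reflexive and $A\subset X^*$ is absolutely convex, then }A^{(1)}=\overline A^{\,w^*}.
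\end{equation}
In duals of nonreflexive spaces, Silber \cite{S1} obtained convex sets of all finite orders and of order $\omega+1$, and Ostrovskii \cite{O3} obtained all countable \emph{successor} orders. Whether the order of a convex set can be a countable limit ordinal is recorded as open in the introduction of \cite{S2}.

\subsection*{New results}

We solve both problems. A \emph{cone} is a nonempty set closed under addition and under multiplication by nonnegative reals.

\begin{definition}
A \emph{shrinking chain} in $X$ is a sequence $C_1\supset C_2\supset\cdots$ of cones, all different from $\{0\}$, such that
\[
\|f\|_{C_k}:=\sup\{|f(x)|:x\in C_k,\ \|x\|\le1\}\longrightarrow0\qquad\text{for every }f\in X^*.
\]
\end{definition}

Condition \eqref{O} says that $X$ is not quasi-reflexive and has a shrinking chain of subspaces (Lemma \ref{chains}). At limit ordinals the members of the chain must themselves be non-quasi-reflexive.

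\begin{mainthm}\label{A}
For a Banach space $X$ the following are equivalent.
\begin{enumerate}
\item[(i)] For some limit ordinal $\alpha$ there is a subspace $A\subset X^*$ such that $A^{(\alpha)}$ is proper and norm dense in $X^*$.
\item[(ii)] For every countable limit ordinal $\alpha$ there is such a subspace.
\item[(iii)] $X$ has a shrinking chain of non-quasi-reflexive subspaces.
\end{enumerate}
\end{mainthm}

The spaces $c_0$ and $\ell_2(\ell_1)$ satisfy (iii). The spaces $\ell_1\oplus\ell_2$ and $L_1[0,1]$ satisfy \eqref{O} but not (iii); see Section \ref{examples}. So the Ostrovskii--Silber theorem fails at every limit ordinal, and (iii) is the exact replacement for \eqref{O} at the countable ones.

\begin{mainthm}\label{B}
Let $\alpha\ge1$ be a countable ordinal, successor or limit.
\begin{enumerate}
\item[(a)] If $X$ is not reflexive, there is a norm closed convex set $A\supset B_{X^*}$ with $A^{(\alpha)}=X^*$ and $A^{(\beta)}\ne X^*$ for all $\beta<\alpha$. In particular, $A$ has order exactly $\alpha$.
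\item[(b)] If $X$ is not quasi-reflexive, then $A$ can be chosen absolutely convex.
\end{enumerate}
\end{mainthm}

For $\alpha\ge2$ both hypotheses are necessary, by Mazur's theorem and \eqref{qr}.

\begin{mainthm}\label{C}
Let $\alpha\ge1$ be a countable ordinal, successor or limit.
\begin{enumerate}
\item[(a)] There is a convex $A\subset X^*$ with $A^{(\alpha)}$ proper and norm dense if and only if $X$ is not reflexive and has a shrinking chain of cones.
\item[(b)] There is an absolutely convex $A\subset X^*$ with $A^{(\alpha)}$ proper and norm dense if and only if $X$ satisfies \eqref{O}.
\end{enumerate}
\end{mainthm}

For successor $\alpha$, the ``if'' part of Theorem \ref{C}(b) also follows from Silber's theorem.

Two ideas are taken from earlier work. Triangular arrays as witnesses of nonreflexivity and of non-quasi-reflexivity are due to James \cite{Ja} and to Davis and Johnson \cite{DJ}. Defining a subspace of $X^*$ by a tree of functionals $x+c\psi$, with $x\in X$, $\psi\in X^{**}$ and $c$ small, goes back to \cite{O1} and is also used in \cite{S2}. We need arrays whose rows lie in prescribed subspaces and are small on prescribed weak$^*$ compact sets. We also need trees that handle inequalities as well as equations. Both are constructed below.

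\section{Preliminaries}

We regard $X$ as a subspace of $X^{**}$. For a subspace $Y\subset X$ we identify $Y^{**}$ with $Y^{\perp\perp}$, and we have $Y^{\perp\perp}\cap X=Y$. Non-quasi-reflexivity passes to larger spaces and to subspaces of finite codimension.

Taking derived sets is monotone, commutes with translations, and preserves convexity, absolute convexity and linearity. The norm closure of $A$ is contained in $A^{(1)}$.

A \emph{ladder} for an ordinal $\alpha\ge1$ is a nondecreasing sequence of ordinals $\alpha_k<\alpha$ such that every $\beta<\alpha$ satisfies $\beta\le\alpha_k$ for large $k$. Ladders exist for successor ordinals and for ordinals of cofinality $\omega$. We have $A^{(\alpha)}=\bigcup_kA^{(\alpha_k+1)}$, and for limit $\alpha$ also $A^{(\alpha)}=\bigcup_kA^{(\alpha_k)}$.

We use two classical facts.
\begin{itemize}
\item \emph{Helly's lemma.} If $E$ is a Banach space, $\eta\in E^{**}$, $\|\eta\|<r$ and $F\subset E^*$ is finite, then there is $e\in E$ with $\|e\|\le r$ and $f(e)=\eta(f)$ for all $f\in F$.
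\item \emph{The Bessaga--Pe\l czy\'nski selection principle.} A normalized weakly null sequence has a basic subsequence (see \cite{LT}).
\end{itemize}

The next lemma is from \cite{O1,O2,O3}.

\begin{lemma}\label{lift}
Let $Z$ be a subspace of $X$ and let $Q:X^*\to Z^*$ be the restriction map. Then $(Q^{-1}A)^{(\beta)}=Q^{-1}(A^{(\beta)})$ for all $A\subset Z^*$ and all ordinals $\beta$.
\end{lemma}

\begin{proof}
By induction it suffices to treat $\beta=1$. The inclusion $\subset$ holds because $Q$ is bounded and weak$^*$ continuous. Conversely, let $Qf$ be the weak$^*$ limit of a bounded net $(a_\nu)$ in $A$. Take norm preserving extensions $b_\nu$ and pass to a subnet with $b_\nu\to b$ weak$^*$. Then $Q(f-b)=0$, so $(b_\nu+f-b)$ is a bounded net in $Q^{-1}A$ converging weak$^*$ to $f$.
\end{proof}

Since $Q$ is an open linear surjection with $\|Q\|\le1$, it is enough to prove each existence statement in Theorems \ref{A}--\ref{C} for some subspace of $X$.

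\begin{lemma}\label{chains}
\begin{enumerate}
\item[(a)] $X$ has a shrinking chain of subspaces if and only if it has an infinite-dimensional subspace $Y$ with separable dual. The members of the chain can then be taken of finite codimension in $Y$.
\item[(b)] If $(C_k)$ is a shrinking chain of subspaces, then $\bigcup_kC_k^\perp$ is norm dense in $X^*$.
\item[(c)] Let $X$ be real, let $(C_k)$ be a shrinking chain of cones, and put $C_k^-=\{f:f\le0\text{ on }C_k\}$. Then $\bigcup_kC_k^-$ is norm dense in $X^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $(f_i)$ is dense in $Y^*$, take $C_k=\bigcap_{i\le k}\ker f_i\subset Y$. Then $\|f\|_{C_k}\le\min_{i\le k}\|f|_Y-f_i\|\to0$. Conversely, given a shrinking chain of subspaces, unit vectors $e_k\in C_k$ form a weakly null sequence. Take a basic subsequence. Its $m$-th tail spans a subspace of $C_m$, so it is a shrinking basic sequence, and its closed span has separable dual.

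(b) By the Hahn--Banach theorem, $\dist(f,C_k^\perp)=\|f\|_{C_k}$.

(c) Let $\delta=\|f\|_{C_k}$. We claim that $f$ belongs to the weak$^*$ closed convex set $C_k^-+\delta B_{X^*}$. Otherwise some $x\in X$ satisfies $f(x)>\sup_{g\in C_k^-}g(x)+\delta\|x\|$. The supremum is finite, hence zero, so $x\in\overline{C_k}$ by the bipolar theorem. But then $f(x)\le\delta\|x\|$, a contradiction.
\end{proof}

\section{Triangular arrays}

\begin{lemma}\label{array}
Let $J=\{1\}$ or $J=\N$. For $j\in J$ let $Z_j$ be a subspace of $X$, let $K_j\subset X^*$ be nonempty, absolutely convex and weak$^*$ compact, and let $R_j\subset Z_j^{\perp\perp}$ be a linear subspace whose elements vanish on $K_j$. If $J=\{1\}$, assume that $R_1\not\subset X$. If $J=\N$, assume that $\dim R_j/(R_j\cap X)=\infty$ for all $j$. Let $(h_l)$ be a sequence in $X^*$.

Then there are $s_{j,n}\in B_{Z_j}$, $g_{j,n}\in X^*$ and $\gamma_j>0$ $(j\in J$, $n\in\N)$ such that $\|g_{j,n}\|\le\gamma_j$ and:
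\begin{enumerate}
\item[(a)] $g_{j,N}(s_{k,n})=1$ if $j=k$ and $N\le n$, and $g_{j,N}(s_{k,n})=0$ otherwise.
\item[(b)] $|f(s_{j,n})|\le2^{-j-n}/\gamma_j$ for all $f\in K_j$.
\item[(c)] Each $h_l$ is \emph{simple}. By this we mean that the sequence $(h_l(s_{j,n}))_n$ is eventually constant for every $j$, and is identically zero for all but finitely many $j$.
\item[(d)] If $X$ is separable, then $g_{j,n}\to0$ weak$^*$ as $n\to\infty$, for every $j$.
\end{enumerate}
If a shrinking chain $(C_i)$ is also given, we can in addition obtain vectors $u_i\in X$ such that
\begin{enumerate}
\item[(e)] $\|u_i\|\ge i$, $\dist(u_i,C_i)\le2^{-i}$ and $g_{j,n}(u_i)=0$ for all $i,j,n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(d_l)$ be a sequence in $X$, dense if $X$ is separable. Enumerate $J\times\N$ so that $(j,n)$ always precedes $(j,n+1)$. We also construct $\xi_j\in R_j$ and $\theta_j\in X^{***}$ with
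\[
\|\xi_j\|=\tfrac12,\qquad\theta_j|_X=0,\qquad\theta_j(\xi_k)=\delta_{jk}.
\]
Let $(j,n)$ be the $i$-th pair. Step $i$ consists of the following choices, in this order.

\smallskip
\emph{1. If $n=1$, choose $\xi_j$ and $\theta_j$.}
Take $\xi_j\in R_j\setminus X$ of norm $\frac12$ that is annihilated by all earlier $\theta$'s and vanishes on all earlier $g$'s and on $h_1,\dots,h_{i-1}$. These are finitely many homogeneous linear conditions, and there are none if $i=1$. So the hypothesis on $R_j$ allows this choice.

The vector $\xi_j$ is not in the closed subspace $X+\operatorname{span}\{\text{earlier }\xi_k\}$. Indeed, if $\xi_j=x+\sum a_k\xi_k$, then applying $\theta_k$ gives $a_k=0$, so $\xi_j\in X$. Choose $\theta_j$ vanishing on this subspace with $\theta_j(\xi_j)=1$, and put $\gamma_j=\|\theta_j\|+1$.

\smallskip
\emph{2. Choose $g_{j,n}$.}
By Helly's lemma for $E=X^*$, there is $g_{j,n}\in X^*$ of norm at most $\gamma_j$ that agrees with $\theta_j$ on $d_1,\dots,d_i$ and on all $\xi$'s, $s$'s and $u$'s chosen so far. In particular, it vanishes on those of these vectors that lie in $X$.

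\smallskip
\emph{3. Choose $s_{j,n}$.}
Let $\varepsilon=2^{-j-n}/\gamma_j$ and give $X$ the equivalent norm
\[
\|x\|'=\max\Bigl\{\|x\|,\ \varepsilon^{-1}\sup_{f\in K_j}|f(x)|\Bigr\}.
\]
The set $\operatorname{conv}(B_{X^*}\cup\varepsilon^{-1}K_j)$ is absolutely convex and weak$^*$ compact, so by the bipolar theorem it is the dual unit ball of this norm. Since $\xi_j$ vanishes on $K_j$, its new bidual norm is still $\frac12$. Also $\xi_j\in Z_j^{\perp\perp}$. Helly's lemma for $E=(Z_j,\|\cdot\|')$ gives $s_{j,n}\in Z_j$ with $\|s_{j,n}\|'\le1$ that agrees with $\xi_j$ on $h_1,\dots,h_{i-1}$ and on all $g$'s chosen so far, including $g_{j,n}$.

\smallskip
\emph{4. If a chain is given, choose $u_i$.}
Let $W\subset X$ be the intersection of the kernels of the $g$'s chosen so far. Unit vectors $e_l\in C_l$ tend weakly to $0$ and $X/W$ is finite-dimensional, so $\dist(e_l,W)\to0$. Choose $l\ge i$ and $u_i\in W$ with $\|u_i-(i+1)e_l\|\le2^{-i}$.

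\smallskip
We now verify the conclusions. First, $\xi_k(g_{j,N})=\delta_{jk}$ for all $j,k,N$. This follows from choice 2 if $\xi_k$ was chosen before $g_{j,N}$. Otherwise $k\ne j$, and it follows from choice 1. Hence $g_{j,N}(s_{k,n})$ equals $\delta_{jk}$ if $g_{j,N}$ was chosen before $s_{k,n}$ (choice 3), and equals $0$ otherwise (choice 2). For $j=k$ the first case occurs exactly when $N\le n$. This proves (a).

Choice 3 gives $\|s_{j,n}\|\le1$ and (b). If $(j,n)$ is treated after step $l$, then $h_l(s_{j,n})=\xi_j(h_l)$. If $(j,1)$ is treated after step $l$, then moreover $\xi_j(h_l)=0$. This proves (c). The bounded sequence $(g_{j,n})_n$ eventually vanishes on each $d_l$, which gives (d). Choices 2 and 4 give (e).
\end{proof}

In applications, data that are not mentioned are taken to be $Z_j=X$, $K_j=\{0\}$, $R_j=X^{**}$ and $h_l=0$.

\begin{lemma}\label{rows}
In the situation of Lemma \ref{array}, let $J'\subset J$ be nonempty and let $Y$ be the closed span of $\{s_{j,n}:j\in J',\ n\in\N\}$. Then $Y$ is not reflexive. If $J'$ is infinite, then $Y$ is not quasi-reflexive.
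\end{lemma}

\begin{proof}
For $j\in J'$ let $\psi_j\in Y^{\perp\perp}$ be a weak$^*$ cluster point of $(s_{j,n})_n$. By (a), $\psi_j(g_{k,N})=\delta_{jk}$ for all $N$. By (a) and the bound $\|g_{k,N}\|\le\gamma_k$, we have $\lim_Ng_{k,N}(y)=0$ for every $y\in Y$. So a finite sum $\sum a_j\psi_j$ lies in $Y$ only if all $a_j$ are zero.
\end{proof}

In particular, we recover the known fact that a nonreflexive (respectively, non-quasi-reflexive) space has a separable subspace with the same property.

\section{Trees of constraints}\label{trees}

Fix a countable ordinal $\alpha\ge1$. We define a set of finite sequences of positive integers, called nodes, together with a rank function $\rho$. Write $tn$ for the sequence $t$ followed by $n$, and $t\preceq w$ if $t$ is an initial segment of $w$.

The empty sequence is a node of rank $\alpha$. If $t$ is a node with $\rho(t)>0$, then all $tn$ $(n\in\N)$ are nodes, and $(\rho(tn))_n$ is chosen to be a ladder for $\rho(t)$. Nodes of rank $0$ have no successors. Let $T$ be the countably infinite set of \emph{nonempty} nodes. For $t\in T$ put
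\[
T_t=\{w\in T:t\preceq w\},
\]
and put $T_{tn}=\emptyset$ if $\rho(t)=0$. We write $k$ for the node $(k)$ and set $\alpha_k=\rho(k)$. Thus $T$ is the disjoint union of $T_1,T_2,\dots$, and $(\alpha_k)$ is a ladder for $\alpha$. For $t=(t_1,\dots,t_p)$ put $c_t=4^{-(t_1+\dots+t_p)}$.

Suppose we are given vectors $u_k\in X$ and $s_{t,n}\in B_X$ $(k,n\in\N$, $t\in T)$, and a closed set $I$ of scalars with $0\in I$. Fix a free ultrafilter $\mathcal U$ on $\N$, and let $\psi_t\in B_{X^{**}}$ be the weak$^*$ limit of $(s_{t,n})_n$ along $\mathcal U$. Define $x_t\in X$ and $\varphi_t\in X^{**}$ for $t\in T$ by
\[
x_k=u_k,\qquad x_{tn}=x_t+c_ts_{t,n},\qquad\varphi_t=x_t+c_t\psi_t.
\]
Summing a geometric series gives
\begin{equation}\label{small}
\|\varphi_t-u_k\|\le2^{-k}\qquad(t\in T_k).
\end{equation}
All our examples are norm closed sets of the form
\begin{equation}\label{defA}
A=\{f\in X^*:\varphi_t(f)\in I\text{ for all }t\in T\}.
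\end{equation}

For $f\in X^*$ let $\widehat f$ be the function $t\mapsto\varphi_t(f)$ on $T$. For $w\in T_k$ we have
\begin{equation}\label{path}
\widehat f(w)=f(u_k)+\sum_{t\in T,\ tn\preceq w}c_tf(s_{t,n})+c_w\psi_w(f).
\end{equation}
Equivalently, with sums that are finite at each point,
\begin{equation}\label{expand}
\widehat f=\sum_kf(u_k)\one_{T_k}+\sum_{t\in T}c_t\Bigl(\psi_t(f)\one_{T_t}+\sum_n\bigl(f(s_{t,n})-\psi_t(f)\bigr)\one_{T_{tn}}\Bigr).
\end{equation}

The first lemma says that the constraint at a node $t$ survives $\rho(t)$ derivations.

\begin{lemma}\label{upper}
\begin{enumerate}
\item[(a)] If $f\in A^{(\beta)}$, $t\in T$ and $\rho(t)\ge\beta$, then $\varphi_t(f)\in I$.
\item[(b)] If $I\subset\{z:\re z\le1\}$ and $(u_k)$ is unbounded, then $A^{(\alpha)}\ne X^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use induction on $\beta$. The case $\beta=0$ and the limit case are immediate. Let $f$ be the weak$^*$ limit of a net $(f_\nu)$ in $A^{(\beta)}$ with $\|f_\nu\|\le M$, and let $\rho(t)\ge\beta+1$. For all large $n$ we have $\rho(tn)\ge\beta$. For such $n$ the induction hypothesis gives $\varphi_{tn}(f_\nu)\in I$, so $\dist(f_\nu(x_{tn}),I)\le Mc_{tn}$. Since $x_{tn}\in X$, we may pass to the limit in $\nu$:
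\[
\dist\bigl(f(x_t)+c_tf(s_{t,n}),\,I\bigr)\le Mc_t4^{-n}.
\]
Letting $n\to\infty$ along $\mathcal U$ gives $\varphi_t(f)\in I$.

(b) Each $f\in A^{(\alpha)}$ is the weak$^*$ limit of a net $(f_\nu)$ in $A^{(\beta)}\cap MB_{X^*}$, for some $\beta<\alpha$ and some $M$. For large $k$ we have $\alpha_k\ge\beta$, so (a) and \eqref{small} give $\re f_\nu(u_k)\le1+M$. Hence $\sup_k\re f(u_k)<\infty$. By the uniform boundedness principle, this cannot hold for every $f\in X^*$.
\end{proof}

The next two lemmas show that $A^{(\alpha)}$ is large. For one-sided constraints a single row of the array serves all the nodes. This is why nonreflexivity is enough for convex sets.

\begin{lemma}\label{one}
Let $X$ be real and $I=(-\infty,1]$. Suppose that $s_{t,n}=s_n$ does not depend on $t$. Suppose also that $(g_N)$ is a bounded weak$^*$ null sequence in $X^*$ such that $g_N(u_k)=0$ for all $N,k$, and $g_N(s_n)$ is $1$ for $N\le n$ and $0$ for $N>n$.

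If $f\in X^*$ satisfies $\widehat f\le1$ on $T_k$ for all but finitely many $k$, then $f\in A^{(\alpha)}$.
\end{lemma}

\begin{proof}
We have $\psi_t(g_N)=1$ for all $t$ and $N$. By \eqref{path},
\begin{equation}\label{positive}
\widehat{g_N}\ge0\ \text{ on }T,\qquad\widehat{g_N}\ge c_t\ \text{ on }T_t\setminus\bigcup_{n<N}T_{tn}\quad(t\in T).
\end{equation}
Let $V(f)=\{w\in T:\widehat f(w)>1\}$. We prove the following statement by induction on $\beta$: if $V(f)$ is covered by finitely many sets $T_t$ with $\rho(t)<\beta$, then $f\in A^{(\beta)}$. The lemma follows from the case $\beta=\alpha$.

If $\beta=0$, then $V(f)=\emptyset$ and $f\in A$. The limit case holds because the cover is finite.

For the successor case, let $V(f)\subset\bigcup_{t\in F}T_t$, where $F$ is finite and $\rho\le\beta$ on $F$. By \eqref{small}, $\widehat f$ is bounded on each $T_t$. So there is $\lambda\ge0$ with $\widehat f\le1+\lambda c_t$ on $T_t$ for every $t\in F$. By \eqref{positive},
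\[
V(f-\lambda g_N)\subset\bigcup_{t\in F}\bigcup_{n<N}T_{tn}.
\]
All the nodes $tn$ occurring here have rank less than $\beta$. Hence $f-\lambda g_N\in A^{(\beta)}$ for every $N$, and so $f\in A^{(\beta+1)}$.
\end{proof}

For general $I$ we use a separate row for each node.

\begin{lemma}\label{many}
Let $X$ be separable. Let $(s_{t,n})$ and $(g_{t,n})$ be given by Lemma \ref{array}, with $J=\N$ identified with $T$, and suppose that $g_{t,n}(u_k)=0$ for all $t,n,k$. Let $m\in\N$, and let $H\subset X^*$ be a bounded set of simple functionals such that
\[
\varphi_t(h)\in I\qquad\text{whenever }h\in H,\ t\in T_k,\ k>m.
\]
Then $\overline H^{\,w^*}\subset A^{(\alpha_m+1)}\subset A^{(\alpha)}$.
\end{lemma}

\begin{proof}
By \eqref{expand} and Lemma \ref{array}(a),
\begin{equation}\label{ghat}
\widehat{g_{t,N}}=c_t\Bigl(\one_{T_t}-\sum_{n<N}\one_{T_{tn}}\Bigr).
\end{equation}
Put $S=T_1\cup\dots\cup T_m$. Let $E_\beta$ be the space of functions on $S$ spanned algebraically by $\{\one_{T_t}:t\in S,\ \rho(t)<\beta\}$. Let
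\[
D_\beta=\{f\in X^*:\widehat f|_S\in E_\beta\text{ and }\widehat f(T\setminus S)\subset I\}.
\]

We claim that $D_\beta\subset A^{(\beta)}$ for every $\beta$. For $\beta=0$ this holds because $E_0=\{0\}$ and $0\in I$. For limit $\beta$ we have $D_\beta=\bigcup_{\gamma<\beta}D_\gamma$. Now let $f\in D_{\beta+1}$, and write $\widehat f|_S=\sum_{t\in F}a_t\one_{T_t}$, where $F\subset S$ is finite and $\rho\le\beta$ on $F$. Put
\[
f_N=f-\sum_{t\in F}a_tc_t^{-1}g_{t,N}.
\]
By \eqref{ghat}, $\widehat{f_N}=\widehat f$ outside $S$, and
\[
\widehat{f_N}|_S=\sum_{t\in F}a_t\sum_{n<N}\one_{T_{tn}}\in E_\beta.
\]
So $f_N\in D_\beta\subset A^{(\beta)}$. The sequence $(f_N)$ is bounded and tends weak$^*$ to $f$, so $f\in A^{(\beta+1)}$. This proves the claim.

Now let $h\in H$. Since $h$ is simple, \eqref{expand} shows that $\widehat h|_S$ is a finite linear combination of the functions $\one_{T_t}$, $t\in S$. For $k\le m$ the coefficient of $\one_{T_k}$ is $\varphi_k(h)$, since the node $k$ belongs to no other $T_t$. Put
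\[
h^{[N]}=h-\sum_{k=1}^m\varphi_k(h)\,c_k^{-1}g_{k,N}.
\]
By \eqref{ghat}, this correction removes the terms $\one_{T_1},\dots,\one_{T_m}$ and changes nothing outside $S$. All nodes of $S$ other than $1,\dots,m$ have rank less than $\alpha_m$. Therefore $h^{[N]}\in D_{\alpha_m}\subset A^{(\alpha_m)}$.

The set $\{h^{[N]}:h\in H,\ N\in\N\}$ is bounded, and its weak$^*$ closure contains $H$. The lemma follows.
\end{proof}

\section{Proof of Theorem \ref{A}}

The implication (ii)$\Rightarrow$(i) is trivial.

\subsection*{(i)$\Rightarrow$(iii)}

The subspace $A^{(\alpha)}$ is proper and dense, so it is not norm closed. This forces $\alpha$ to have cofinality $\omega$. Indeed, otherwise every sequence in $A^{(\alpha)}$ would lie in some $A^{(\beta)}$ with $\beta<\alpha$, and its norm limit, if any, would lie in $A^{(\beta+1)}\subset A^{(\alpha)}$.

Take a ladder $(\alpha_j)$ for $\alpha$ and put
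\[
K_j=\overline{A^{(\alpha_j)}\cap B_{X^*}}^{\,w^*},\qquad R_j=\bigl(A^{(\alpha_j+1)}\bigr)^\perp\subset X^{**}.
\]
The sets $K_j$ increase, and the elements of $R_j$ vanish on $K_j$.

If $x\in X$ is annihilated by $A$, then it is annihilated by the dense set $A^{(\alpha)}\subset\overline A^{\,w^*}$, so $x=0$. Thus $R_j\cap X=\{0\}$.

Moreover, $R_j$ is infinite-dimensional. Otherwise the norm closure of $A^{(\alpha_j+1)}$ would have finite codimension. That closure is contained in $A^{(\alpha_j+2)}\subset A^{(\alpha)}$, so $A^{(\alpha)}$ would be norm closed.

We can therefore apply Lemma \ref{array} with $J=\N$, $Z_j=X$, and these $K_j$ and $R_j$. Put
\[
Y_m=\overline{\operatorname{span}}\{s_{j,n}:j\ge m,\ n\in\N\}.
\]
These subspaces decrease, and none is quasi-reflexive, by Lemma \ref{rows}. If $y=\sum_{j\ge m}\sum_na_{j,n}s_{j,n}$ is a finite sum, then Lemma \ref{array}(a) gives
\[
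|a_{j,n}|=|(g_{j,n}-g_{j,n+1})(y)|\le2\gamma_j\|y\|.
\]
For $f\in K_m$, Lemma \ref{array}(b) now yields
\[
|f(y)|\le2\|y\|\sum_{j\ge m}\sum_{n\ge1}2^{-j-n}=2^{2-m}\|y\|.
\]
Every $f\in A^{(\alpha)}\cap B_{X^*}$ lies in $K_m$ for all large $m$. Hence $\|f\|_{Y_m}\to0$ for every $f\in A^{(\alpha)}$, and by norm density for every $f\in X^*$. So $(Y_m)$ is a shrinking chain.

\subsection*{(iii)$\Rightarrow$(ii)}

Let $(Y_k)$ be a shrinking chain of non-quasi-reflexive subspaces, and let $\alpha$ be a countable limit ordinal. Choose separable non-quasi-reflexive subspaces $W_k\subset Y_k$. Replace $Y_k$ by the closed span of $\bigcup_{j\ge k}W_j$, and replace $X$ by the new $Y_1$. By Lemma \ref{lift} we may thus assume that $X$ is separable.

The set $Y_m^\perp\cap B_{X^*}$ is weak$^*$ compact and metrizable, so it has a countable weak$^*$ dense subset $H_m$. Let $(h_l)$ enumerate $\bigcup_mH_m$. Let $T$ be as in Section \ref{trees}. Apply Lemma \ref{array} with rows indexed by $T$, with this sequence $(h_l)$, and with
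\[
Z_t=Y_k,\qquad R_t=Y_k^{\perp\perp},\qquad K_t=\{0\}\qquad(t\in T_k).
\]
Define $A$ by \eqref{defA} with $u_k=0$ and $I=\{0\}$. Then $A$ is a subspace of $X^*$.

\emph{Density.} For $t\in T_k$ we have $\varphi_t\in Y_k^{\perp\perp}$. Hence $\varphi_t$ vanishes on $H_m$ when $k>m$. Lemma \ref{many} gives $Y_m^\perp\cap B_{X^*}\subset A^{(\alpha)}$, and so $Y_m^\perp\subset A^{(\alpha)}$ for every $m$. By Lemma \ref{chains}(b), $A^{(\alpha)}$ is norm dense.

\emph{Properness.} Since $\alpha$ is a limit ordinal, Lemma \ref{upper}(a) gives
\[
A^{(\alpha)}=\bigcup_kA^{(\alpha_k)}\subset\bigcup_k\ker\varphi_k.
\]
Each $\varphi_k$ is nonzero, because $\varphi_k(g_{k,1})=c_k$. By Baire's theorem, $A^{(\alpha)}\ne X^*$. \qed

\section{Proofs of Theorems \ref{B} and \ref{C}}

In Theorems \ref{B}(a) and \ref{C}(a) we may assume that $X$ is real. Indeed, for complex $X$ the map $f\mapsto\re f$ is a real-linear isometry and a weak$^*$ homeomorphism of $X^*$ onto the dual of the underlying real space. Reflexivity and shrinking chains of cones are unaffected by this change of scalars.

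\begin{proof}[Proof of Theorem \ref{B}]
By Lemmas \ref{lift} and \ref{rows} we may assume that $X$ is separable. In both parts we take $u_k=0$, so that $\|\varphi_t\|\le2^{-k}$ for $t\in T_k$.

(a) Apply Lemma \ref{array} with $J=\{1\}$, and use the resulting row at every node of $T$. Define $A$ by \eqref{defA} with $I=(-\infty,1]$. Every $f\in X^*$ satisfies $\widehat f\le1$ on $T_k$ as soon as $2^k\ge\|f\|$. So $A^{(\alpha)}=X^*$ by Lemma \ref{one}.

(b) Let $H_m$ be a countable weak$^*$ dense subset of $2^mB_{X^*}$. Apply Lemma \ref{array} with rows indexed by $T$ and with $(h_l)$ enumerating $\bigcup_mH_m$. Define $A$ by \eqref{defA} with $I=\{z:|z|\le1\}$. This set is absolutely convex. For $h\in H_m$ and $t\in T_k$ with $k>m$ we have $|\varphi_t(h)|\le1$. By Lemma \ref{many}, $2^mB_{X^*}\subset A^{(\alpha)}$ for every $m$. So $A^{(\alpha)}=X^*$.

In both cases $A$ is norm closed, convex, and contains $B_{X^*}$. Given $\beta<\alpha$, choose $k$ with $\alpha_k\ge\beta$. By Lemma \ref{upper}(a), $A^{(\beta)}\subset\varphi_k^{-1}(I)$. This is a proper subset of $X^*$, since $\varphi_k=c_k\psi_k\ne0$.
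\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Lemma \ref{chains}(a), condition \eqref{O} means that $X$ is not quasi-reflexive and has a shrinking chain of subspaces.

\emph{Sufficiency.} Let $(C_k)$ be a shrinking chain, of cones in case (a) and of subspaces in case (b). Choose a separable subspace $Z$ that contains a nonzero vector of each $C_k$, and is nonreflexive in case (a) and non-quasi-reflexive in case (b). Then $(C_k\cap Z)$ is a shrinking chain in $Z$. So we may assume that $X$ is separable.

(a) Apply Lemma \ref{array} with $J=\{1\}$ and the chain $(C_k)$. Use the resulting row at every node, together with the vectors $u_k$ of Lemma \ref{array}(e). Define $A$ by \eqref{defA} with $I=(-\infty,1]$. If $f\in C_m^-$, $k\ge m$ and $t\in T_k$, then by \eqref{small}
\[
\widehat f(t)\le f(u_k)+2^{-k}\|f\|\le2^{1-k}\|f\|.
\]
Lemma \ref{one} gives $\bigcup_mC_m^-\subset A^{(\alpha)}$. Thus $A^{(\alpha)}$ is norm dense by Lemma \ref{chains}(c). It is proper by Lemma \ref{upper}(b).

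(b) Let $H_m$ be a countable weak$^*$ dense subset of $C_m^\perp\cap2^mB_{X^*}$. Apply Lemma \ref{array} with rows indexed by $T$, with $(h_l)$ enumerating $\bigcup_mH_m$, and with the chain $(C_k)$. Define $A$ by \eqref{defA}, using the resulting $u_k$ and $I=\{z:|z|\le1\}$. If $h\in H_m$, $k>m$ and $t\in T_k$, then
\[
|\varphi_t(h)|\le|h(u_k)|+2^{-k}\|h\|\le2^{1-k}\,2^m\le1.
\]
By Lemma \ref{many}, $A^{(\alpha)}$ contains $\bigcup_m(C_m^\perp\cap2^mB_{X^*})=\bigcup_mC_m^\perp$. Thus $A^{(\alpha)}$ is norm dense by Lemma \ref{chains}(b). It is proper by Lemma \ref{upper}(b).

\emph{Necessity.} Let $A$ be convex in case (a) and absolutely convex in case (b), with $A^{(\alpha)}$ proper and norm dense. Then $A^{(1)}\ne\overline A^{\,w^*}$. Hence $X$ is not reflexive, by Mazur's theorem. In case (b) it is not quasi-reflexive, by \eqref{qr}. It remains to find the chain.

After a translation in case (a), we may assume that $0\in A$. Let $(\alpha_k)$ be a ladder for $\alpha$, and put
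\[
L_k=\overline{A^{(\alpha_k)}\cap kB_{X^*}}^{\,w^*}.
\]
These are increasing nonempty weak$^*$ compact convex sets with union $A^{(\alpha)}$. A proper dense convex set has empty interior, so $L_k$ does not contain $2^{-k}B_{X^*}$. By separation there is a unit vector $e_k\in X$ with
\begin{equation}\label{sep}
\re f(e_k)\le2^{-k}\qquad(f\in L_k).
\end{equation}
In case (b) the set $L_k$ is balanced, so even $|f(e_k)|\le2^{-k}$ on $L_k$.

By \eqref{sep}, $\limsup_k\re f(e_k)\le0$ for all $f$ in a norm dense set, and hence for all $f\in X^*$. So $(e_k)$ is weakly null. Passing to a subsequence of $(e_k)$ preserves \eqref{sep}. We may therefore assume that $(e_k)$ is basic, with coordinate functionals of norm at most $b$.

Let $C_m$ be the cone generated by $\{e_k:k\ge m\}$ in case (a), and the closed linear span of this set in case (b). In either case
\[
\re f(x)\le b\,2^{1-m}\|x\|\qquad(f\in L_m,\ x\in C_m).
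\]
The functions $q_m(f)=\sup\{\re f(x):x\in C_m\cap B_X\}$ are nonnegative and $1$-Lipschitz. They tend to $0$ on the dense set $A^{(\alpha)}$, and hence everywhere. Applying this to $\pm f$, and also to $\pm if$ in the complex case, gives $\|f\|_{C_m}\to0$. Thus $(C_m)$ is the required chain.
\end{proof}

\section{Examples and the separable case}\label{examples}

\begin{corollary}\label{negative}
Let $X=\ell_1\oplus\ell_2$ or $X=L_1[0,1]$. Then $X$ satisfies \eqref{O}, but there is no subspace $A\subset X^*$ and no limit ordinal $\alpha$ with $A^{(\alpha)}$ proper and norm dense.
\end{corollary}

\begin{proof}
Both spaces contain copies of $\ell_1$ and $\ell_2$, so they satisfy \eqref{O}. By Theorem \ref{A} it suffices to show that every shrinking chain of subspaces $(Y_k)$ has a reflexive member. Note that any choice of unit vectors $y_k\in Y_k$ is weakly null.

Let $X=\ell_1\oplus\ell_2$, and let $P$ be the projection onto $\ell_1$. By the Schur property, $\|Py_k\|\to0$ for every such choice. Hence $\|P|_{Y_k}\|\to0$. For large $k$ the projection onto $\ell_2$ is therefore an isomorphic embedding of $Y_k$, so $Y_k$ is reflexive.

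Let $X=L_1[0,1]$. By the results of Kadec and Pe\l czy\'nski \cite{KP}, every nonreflexive subspace of $L_1$ contains a normalized sequence tending to $0$ in measure. If no $Y_k$ were reflexive, we could choose unit vectors $y_k\in Y_k$ with $y_k\to0$ in measure. This sequence is weakly null, hence uniformly integrable by the Dunford--Pettis theorem. Vitali's theorem then gives $\|y_k\|\to0$, a contradiction.
\end{proof}

By Lemma \ref{chains}(a), condition (iii) of Theorem \ref{A} holds whenever $X$ contains a non-quasi-reflexive subspace with separable dual, for example $c_0$. This sufficient condition is not necessary. In $\ell_2(\ell_1)$, the tails of the $\ell_2$-sum form a shrinking chain of non-quasi-reflexive subspaces. That space is weakly sequentially complete, so all its subspaces with separable dual are reflexive.

The condition in Theorem \ref{C}(a) is strictly weaker than \eqref{O}, since it holds in James's quasi-reflexive space. It fails in $\ell_1$, by the Schur property.

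For separable spaces our results determine all the ordinals that can occur.

\begin{corollary}
Let $X\ne\{0\}$ be a separable Banach space.
\begin{enumerate}
\item[(a)] The set of ordinals $\alpha\ge1$ for which some subspace $A\subset X^*$ has $A^{(\alpha)}$ proper and norm dense is
\begin{itemize}
\item empty, if \eqref{O} fails (as for $\ell_1$);
\item the set of countable successor ordinals, if \eqref{O} holds but condition {\rm(iii)} of Theorem \ref{A} fails (as for $L_1$);
\item the set of all nonzero countable ordinals, if {\rm(iii)} holds (as for $c_0$).
\end{itemize}
\item[(b)] The orders of convex subsets of $X^*$ are exactly $0$ and $1$ if $X$ is reflexive, and exactly the countable ordinals otherwise. The same holds for absolutely convex sets, with ``quasi-reflexive'' in place of ``reflexive''.
\end{enumerate}
\end{corollary}

\begin{proof}
We recall why all orders are countable (cf.\ \cite{Ba}). For fixed $n$, the sets $\overline{A^{(\beta)}\cap nB_{X^*}}^{\,w^*}$, $\beta<\omega_1$, form an increasing family of closed subsets of a compact metrizable space. Their union has a countable dense subset, so the family is eventually constant. Hence the derived sets stabilize at a countable ordinal, and from then on they are norm closed.

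In (a), limit ordinals are covered by Theorem \ref{A}. For a countable successor $\alpha=\beta+1$, condition \eqref{O} is necessary by \cite[Theorem 1]{O2} applied to $A^{(\beta)}$, and sufficient by \cite[Theorem 2.1]{S2}. Condition (iii) implies \eqref{O} by Lemma \ref{chains}(a).

Part (b) follows from Theorem \ref{B}, Mazur's theorem and \eqref{qr}, since the closed and open unit balls have orders $0$ and $1$.
\end{proof}

\end{document}
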